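\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\n}{\vec{n}}
\DeclareMathOperator{\Bal}{Bal}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A Szeg\H{o} theorem for Nikishin systems on touching intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the strong asymptotics of type I and type II multiple orthogonal polynomials for Nikishin systems of any order in which consecutive intervals may touch, and all intervals but the first may be unbounded. The multi-indices follow a ray, and the critical transition from a hard edge to a soft edge is allowed. We need only a Szeg\H{o} condition on the measures, and we show that it is necessary. It is stronger than the classical one: at a point shared by $\ell$ consecutive intervals the exponent $-1/2$ becomes $-\ell/(\ell+1)$.
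\end{abstract}

\section{Introduction} \label{sec1}

Write $\widehat\mu(z)=\int d\mu(x)/(z-x)$ for the Cauchy transform of a measure on the real line. Hermite-Pad\'e approximation of $\widehat\mu_1,\ldots,\widehat\mu_r$ leads to two families of multiple orthogonal polynomials \cite[Chap.~4]{NikiSor}. Let $\n=(n_1,\ldots,n_r)$ and $|\n|=n_1+\cdots+n_r$. The type I polynomials $A_{\n,j}$ have degree at most $n_j-1$ and satisfy
\begin{equation} \label{typeI}
 \sum_{j=1}^r \int x^i A_{\n,j}(x)\,d\mu_j(x)=
 \begin{cases} 0, & 0\le i\le |\n|-2,\\ 1, & i=|\n|-1. \end{cases}
\end{equation}
The type II polynomial $P_{\n}$ is monic of degree $|\n|$ and satisfies
\begin{equation} \label{typeII}
 \int x^i P_{\n}(x)\,d\mu_j(x)=0, \qquad 0\le i<n_j,\quad 1\le j\le r.
\end{equation}
A Nikishin system \cite{Nikishin} is generated by positive measures $\sigma_1,\ldots,\sigma_r$ on intervals $\Delta_1,\ldots,\Delta_r$ through
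\[ s_{l,l}=\sigma_l, \qquad ds_{k,l}=\widehat s_{k+1,l}\,d\sigma_k \quad (k<l), \qquad \mu_l=s_{1,l}. \]

The general results on strong asymptotics for these systems assume that consecutive intervals are disjoint. Aptekarev \cite{Apt} treated Szeg\H{o} weights and diagonal multi-indices, and his method was carried over to multi-level Hermite-Pad\'e polynomials in \cite{GonLop}. For analytic weights see \cite{AptLysov}. L\'opez Lagomasino and Van Assche \cite{LopVA} made a Riemann-Hilbert analysis along rays for $r=2$, with Jacobi type weights on $\Delta_1=[a,b]$ and $\Delta_2=[c,d]$, $d<a$. They left two cases open: touching intervals ($a=d$), and the critical case $c=c^*$ in which a hard edge turns into a soft edge. For Angelesco systems on disjoint intervals, a Szeg\H{o} theorem along rays is due to Aptekarev, Denisov and Yattselev \cite{ADY}.

Touching intervals occur in many classical examples. Such systems are known to be perfect \cite{FidLop}, but as far as we know their strong asymptotics has been found only for special weights, such as those of Jacobi-Pi\~neiro \cite{KLS}. A related Riemann-Hilbert problem with Laguerre weights was analyzed by Bertola and Bothner \cite{BerBot}.

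We will deal with general measures on touching intervals. Let $r\ge2$. Throughout the paper we make three assumptions.
\begin{enumerate}
\item[(H1)] $\Delta_1$ is a compact interval, each of $\Delta_2,\ldots,\Delta_r$ is a compact interval or a closed half-line, and consecutive intervals share at most one point of $\R$. The measure $\sigma_k$ has infinite support in $\Delta_k$ and no mass on $\Delta_{k\pm1}$. The system is well defined:
\begin{equation} \label{finite}
 \int\!\cdots\!\int \frac{d\sigma_1(x_1)\cdots d\sigma_l(x_l)}{|x_1-x_2|\cdots|x_{l-1}-x_l|}<\infty, \qquad 1\le l\le r.
\end{equation}
\item[(H2)] The multi-indices satisfy $n_1\ge\cdots\ge n_r\ge1$, $|\n|\to\infty$ and $n_j=q_j|\n|+\O(1)$, for real numbers $q_1\ge\cdots\ge q_r>0$.
\item[(H3)] If $2\le k\le r-1$ and $q_{k-1}>q_k$, then $\Delta_{k-1}$ and $\Delta_{k+1}$ lie on the same side of $\Delta_k$.
\end{enumerate}
Assumption (H3) keeps the genus equal to zero. It is automatic if $r=2$, if all the intervals have a common finite endpoint, or if $q_1=\cdots=q_r$.

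The vector equilibrium problem of Section \ref{sec3} selects intervals $S_k\subset\Delta_k$, with $S_1=\Delta_1$, and with $S_k=\Delta_k$ for all $k$ in the diagonal direction. We count $\infty$ as an endpoint of a half-line. For an endpoint $e$ of $S_k$, let $\ell$ be the length of the longest string $S_i,\ldots,S_k,\ldots,S_j$ of consecutive intervals with endpoint $e$, and put $\theta_k(e)=1/(\ell+1)$. Define
\[ W_k(x)=\begin{cases} (x-\alpha)^{\theta_k(\alpha)-1}(\beta-x)^{\theta_k(\beta)-1}, & S_k=[\alpha,\beta],\\
 |x-\alpha|^{\theta_k(\alpha)-1}(1+|x|)^{-\theta_k(\alpha)-\theta_k(\infty)}, & S_k \text{ has endpoints } \alpha,\infty. \end{cases} \]
With $\sigma_k'$ the density of the absolutely continuous part of $\sigma_k$, our Szeg\H{o} condition is
\begin{equation} \label{Szego}
 \int_{S_k} W_k(x)\log\sigma_k'(x)\,dx>-\infty, \qquad 1\le k\le r.
\end{equation}

The main results are Theorem \ref{thm1} (type I) and Theorem \ref{thm2} (type II), in Sections \ref{sec8} and \ref{sec9}. If \eqref{Szego} holds, then both types have strong asymptotics, off the intervals and in the mean on them. If \eqref{Szego} fails, then the normalized polynomial $A_{\n,r}$ tends to infinity. Beyond (H1), nothing is asked of the singular part of $\sigma_k$ or of its part outside $S_k$. This covers both open cases of \cite{LopVA}, away from the endpoints. For $a=d$ the weight in \eqref{Szego} behaves like $|x-a|^{-2/3}$. Thus $\sigma_1'(x)=\exp(-(x-a)^{-\gamma})$ with $1/3\le\gamma<1/2$ satisfies the classical Szeg\H{o} condition, and yet the asymptotic formulas break down.

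Like Aptekarev \cite{Apt}, we pass to a coupled system of orthogonal polynomials with varying weights. Touching causes two difficulties. Each weight is singular at the common point, where the zeros of the neighboring polynomials accumulate. Moreover, the limiting boundary value problem has many outer solutions. We resolve both by two-sided bounds which hold up to the common point and come from a maximum principle along the chain of intervals (Section \ref{sec7}).

Below, $C$ and $c$ are positive constants independent of $\n$, and $\asymp$ denotes a two-sided bound with such constants. We write $\chi\le1$ for the chordal distance on $\overline{\C}$, and a subscript $+$ for boundary values from above.

\section{The orthogonality relations} \label{sec2}

Put $N_k=n_k+\cdots+n_r$, $N_{r+1}=0$ and $\Delta_0=\Delta_{r+1}=\emptyset$. For now, let $(A_1,\ldots,A_r)$ and $P$, with $\deg P\le|\n|$, be any nontrivial real solutions of the homogeneous equations in \eqref{typeI} and \eqref{typeII}. For $1\le k\le r$ define the linear forms and the functions of the second kind
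\begin{equation} \label{forms}
 L_k=A_k+\sum_{l>k}A_l\,\widehat s_{k+1,l}, \qquad
 \Psi_k(z)=\int\frac{\Psi_{k-1}(x)}{z-x}\,d\sigma_k(x),
\end{equation}
with $\Psi_0=P$, and let $L_0$ be the Cauchy transform of $L_1\,d\sigma_1$. To treat both types together we put
\[ k'=k+1 \quad\text{(type I)}, \qquad k'=k-1 \quad\text{(type II)}. \]
The next lemma is essentially known \cite{GonRakhSor,FidLop}. We give a proof which uses only (H1).

\begin{lemma} \label{lem1}
For $1\le k\le r$ there are a real polynomial $Q_k$, of degree $N_k-1$ (type I) or $N_k$ (type II), with all its zeros in the interior of $\Delta_k$, and a finite measure $\tau_k$ of constant sign, such that
\begin{equation} \label{chain}
 d\tau_k=\frac{Q_k^2\,\widehat\tau_{k'}}{Q_{k-1}Q_{k+1}}\,d\sigma_k, \qquad
 \int \frac{x^i\,d\tau_k(x)}{Q_k(x)}=0, \quad 0\le i<\deg Q_k,
\end{equation}
where $Q_0=Q_{r+1}=\widehat\tau_0=\widehat\tau_{r+1}=1$. For $0\le k\le r$,
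\begin{equation} \label{LPsi}
 L_k=\widehat\tau_{k+1}\frac{Q_k}{Q_{k+1}} \quad\text{(type I)}, \qquad
 \Psi_k=\widehat\tau_k\frac{Q_{k+1}}{Q_k} \quad\text{(type II)}.
\end{equation}
\end{lemma}

\begin{proof}
We use repeatedly that a continuous function with finitely many zeros, which is orthogonal to all polynomials of degree less than $M$ for a measure of constant sign and infinite support, changes sign at least $M$ times.

\emph{Type II.} We claim that for $\deg p\le n_k$ the function $p\Psi_{k-1}$ is obtained from $pP$ by the same $k-1$ integrations which produce $\Psi_{k-1}$ from $P$. This is trivial for $k=1$. If it holds for $k$, then \eqref{finite} gives $p\Psi_{k-1}\in L^1(\sigma_k)$ and $\int p\Psi_{k-1}\,d\sigma_k=\pm\int pP\,d\mu_k$, which is zero for $\deg p<n_k$. Hence $p\Psi_k$ is the Cauchy transform of $p\Psi_{k-1}\,d\sigma_k$ for $\deg p\le n_k$, and the claim follows for $k+1$.

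Suppose $T$ is a real polynomial without zeros on $\Delta_k$, and $\Psi_k/T$ is analytic in $\C\setminus\Delta_k$. Partial fractions give
\begin{equation} \label{divII}
 \int p\,\Psi_{k-1}\frac{d\sigma_k}{T}=0, \qquad \deg p<n_k+\deg T.
\end{equation}
Induction upwards from $k=0$ now shows that $\Psi_k$ has at most $N_{k+1}$ zeros in $\C\setminus\Delta_k$. Induction downwards from $k=r$ shows that $\Psi_{k-1}$ has at least $N_k$ sign changes on $\Delta_k$. Let $Q_k$ have these zeros, with $Q_1=P$, and put $d\tau_k=Q_k\Psi_{k-1}\,d\sigma_k/Q_{k+1}$. Then \eqref{divII} with $T=Q_{k+1}$ is the orthogonality in \eqref{chain}. Applied to the divided difference of $Q_k/Q_{k+1}$ it gives \eqref{LPsi}, and with it the first formula in \eqref{chain}.

\emph{Type I.} Let $1\le k<r$. Suppose $T$ is real, has no zeros on $\Delta_{k+1}$, and $L_k/T$ is analytic in $\C\setminus\Delta_{k+1}$. Then
\begin{equation} \label{divI}
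 \frac{p(z)L_k(z)}{T(z)}=\int\frac{p(x)L_{k+1}(x)}{T(x)}\,\frac{d\sigma_{k+1}(x)}{z-x}, \qquad \deg p\le\deg T-n_k.
\end{equation}
Indeed, the functions $pA_l/T$ with $l\ge k$ vanish at infinity, and $(1+|x|)^{-1}$ is integrable for $s_{k+1,l}$ by \eqref{finite}. So the difference of the two sides is a rational function which vanishes at infinity and has no poles. Comparing \eqref{divI} for $p$ and $xp$ gives $\int pL_{k+1}\,d\sigma_{k+1}/T=0$ for $\deg p<\deg T-n_k$.

Induction downwards shows that $L_k$ has at most $N_k-1$ zeros in $\C\setminus\Delta_{k+1}$, unless $A_k=\cdots=A_r=0$. Induction upwards, from \eqref{typeI} and \eqref{divI}, shows that $L_k\not\equiv0$ and that it has at least $N_k-1$ sign changes on $\Delta_k$. Let $Q_k$ have these zeros, with $Q_r=A_r$, and put $d\tau_k=Q_kL_k\,d\sigma_k/Q_{k-1}$. The assertions follow by taking $T=Q_k$ and $p=Q_{k+1}$, and from \eqref{typeI} for $k=0$.
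\end{proof}

In particular the normalizations in \eqref{typeI} and \eqref{typeII} are possible and determine the polynomials. We will first use a different normalization. For type II, multiplying each $Q_k$ (and thus $P=Q_1$) by $\beta_k>0$ multiplies $\tau_k$ by $\beta_1\beta_k/\beta_{k+1}$, where $\beta_{r+1}=1$. These $r$ factors can be given any positive values. The same is true for type I, with the order reversed.

\section{The vector equilibrium problem} \label{sec3}

Put $q_0=-1$, $m_k=q_k+\cdots+q_r$ and $I(\mu,\nu)=-\iint\log\chi\,d\mu\,d\nu$. We minimize
\[ \sum_{k=1}^r\Bigl(I(\nu_k,\nu_k)-I(\nu_k,\nu_{k+1})+(q_{k-1}-q_k)I(\nu_k,\delta_\infty)\Bigr) \]
over positive measures $\nu_k$ on $\Delta_k$ of mass $m_k$ and finite energy, where $\nu_0=\nu_{r+1}=0$. For bounded intervals this is the usual Nikishin energy. The interaction matrix is positive definite, and the external fields are lower semicontinuous and bounded below. By Hardy and Kuijlaars \cite{HarKui} such a problem has a unique minimizer, whether or not the sets are disjoint or bounded.

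For an interval or half-line $S$, let $g_S$ be the Green function of $\overline\C\setminus S$, $\omega_S^y$ the harmonic measure at $y$, and $\Bal_S\eta=\int\omega_S^y\,d\eta(y)$ the balayage of $\eta$; see \cite{SaffTotik}. Let $w_S$ be a square root of $\pm\prod(z-e)$, the product taken over the finite endpoints, which is analytic in $\C\setminus S$ and real on $\R\setminus S$. Then
\begin{equation} \label{harm}
 d\omega_S^y(x)=\frac{|w_S(y)|\,dx}{\pi|x-y|\,|w_S(x)|} \quad (y\in\R\setminus S), \qquad
 \int_S\frac{dx}{\pi|w_S(x)|(z-x)}=\frac{\pm1}{w_S(z)}.
\end{equation}

\begin{lemma} \label{lem2}
The support $S_k$ of $\nu_k$ is an interval or a half-line, and $\nu_k$ has a positive density in its interior. With $\eta_k=\nu_{k-1}+\nu_{k+1}-(q_{k-1}-q_k)\delta_\infty$ one has
\begin{equation} \label{equil}
 2\nu_k=\Bal_{S_k}\eta_k, \qquad V_k(x):=-\int g_{S_k}(x,y)\,d\eta_k(y)>0, \quad x\in\Delta_k\setminus S_k.
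\end{equation}
If $q_{k-1}\le q_k$, then $S_k=\Delta_k$. Otherwise $S_k$ is bounded and contains the endpoint of $\Delta_k$ which faces $\Delta_{k-1}\cup\Delta_{k+1}$.
\end{lemma}

\begin{proof}
Fix the components other than $\nu_k$. Let $S\subset\Delta_k$ be an interval, bounded unless $q_{k-1}=q_k$. The measure $\frac12\Bal_S\eta_k$ has mass $m_k$ and finite energy, and the potential of $\Bal_S\eta_k-\eta_k$ equals $-\int g_S(\cdot,y)\,d\eta_k(y)$ plus a constant. If the measure is positive and this function is nonnegative on $\Delta_k$, then the variational conditions hold, so by convexity the measure is $\nu_k$. For $q_{k-1}\le q_k$ we have $\eta_k\ge0$, and $S=\Delta_k$ works.

Let $q_{k-1}>q_k$. By (H3) we may suppose that $\tau=\nu_{k-1}+\nu_{k+1}$ lies to the left of the left endpoint $\alpha$ of $\Delta_k$. For $S=[\alpha,\beta]$ the density of $\Bal_S\eta_k$ is $p_\beta(x)/(\pi|w_S(x)|)$, where
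\[ p_\beta(x)=\int\frac{\sqrt{(\alpha-y)(\beta-y)}}{x-y}\,d\tau(y)-(q_{k-1}-q_k) \]
is strictly decreasing for $x>\alpha$. As $\beta$ goes from $\alpha$ to $\infty$, $p_\beta(\beta)$ decreases from $2m_k$ to $q_k-q_{k-1}<0$. Let $\beta^*$ be its zero and take $S=\Delta_k\cap[\alpha,\beta^*]$. The density is then positive inside $S$. If $S\ne\Delta_k$, then for $x>\beta^*$ we have $V_k'(x)=-p_{\beta^*}(x)/|w_S(x)|>0$.
\end{proof}

The critical case is the one where $\beta^*$ is an endpoint of $\Delta_k$. It will need no separate treatment.

We fix points $z_k\in\R\setminus\Delta_k$ and write $\Omega_k=\overline\C\setminus S_k$, $\omega_k=\omega_{S_k}^{z_k}$, $w_k=w_{S_k}$, with $w_0=w_{r+1}=1$ and $S_{r+1}=\emptyset$. Let $\PP_kf(z)=\int f\,d\omega_{S_k}^z$ be the Poisson integral. On vectors $f=(f_1,\ldots,f_r)$, where $f_k$ is a function on the interior of $S_k$, we define a positive operator $K$, with adjoint $K^*$:
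\[ (Kf)_k=\tfrac12\bigl(\PP_{k-1}f_{k-1}+\PP_{k+1}f_{k+1}\bigr), \qquad
 (K^*\mu)_k=\tfrac12\Bal_{S_k}(\mu_{k-1}+\mu_{k+1}). \]
Terms with index $0$ or $r+1$ are omitted. Balayage does not increase total variation. Hence $K^*$ contracts the Euclidean norm of the vector of total variations by the factor $\cos\frac{\pi}{r+1}$, and the equation $\mu=K^*\mu+\eta$ has the unique solution $\sum_{j\ge0}K^{*j}\eta$.

\section{The Riemann surface and the Szeg\H{o} functions} \label{sec4}

Take $r+1$ copies $\mathfrak R_0,\ldots,\mathfrak R_r$ of the sphere and join $\mathfrak R_{k-1}$ to $\mathfrak R_k$ crosswise along $S_k$. The intervals of a maximal string $S_i,\ldots,S_j$ with common endpoint $e$ lie alternately on the two sides of $e$. So a loop around $e$ permutes the sheets $i-1,\ldots,j$ in one cycle, of length $1/\theta_i(e)$. The total ramification is $2r$, and the compact surface $\mathfrak R$ has genus zero.

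Let $\psi:\mathfrak R\to\overline\C$ be the conformal map whose branches $\psi_0,\ldots,\psi_r$ satisfy $\psi_0(z)=z+\O(1/z)$. It commutes with complex conjugation, and $a_j=\psi_j(\infty)$ is real and finite for $1\le j\le r$. We put
\begin{equation} \label{Pi}
 \Pi_k=\frac{1}{\psi_k-a_r}\prod_{j=1}^r(\psi_k-a_j)^{n_j} \ \text{ (type I)}, \qquad
 \Pi_k=\prod_{j=1}^r(\psi_k-a_j)^{n_j} \ \text{ (type II)},
\end{equation}
and $\Lambda_{k,j}=\sum_{i<k}\log|\psi_i-a_j|$.

\begin{lemma} \label{lem3}
{\rm(a)} The density of $\nu_k$ is analytic inside $S_k$ and has Puiseux expansions at the endpoints. Furthermore
\[ \sum_j q_j\Lambda_{k,j}(z)=\int\log|z-y|\,d\nu_k(y)+\mathrm{const}, \qquad
 V_k=\sum_jq_j\log\Bigl|\frac{\psi_k-a_j}{\psi_{k-1}-a_j}\Bigr|. \]
{\rm(b)} For every $f\ge0$ and $1\le i\le r$,
\[ \int\Bigl(\sum_{j\ge0}K^jf\Bigr)_i\,d\omega_i\asymp\sum_{k=1}^r\int_{S_k}f_kW_k\,dx. \]
\end{lemma}

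\begin{proof}
Let $H=\sum_jq_j\log|\psi-a_j|$ for (a), and $H=\log|\psi-\psi_r(z_r)|$ for (b). Denote its branches by $H_k$ and put $\Gamma_k=H_0+\cdots+H_{k-1}$, $\Gamma_0=0$. By symmetry $H_{k-1}=H_k$ on $S_k$, so that
\begin{equation} \label{Gamma}
 2\Gamma_k=\Gamma_{k-1}+\Gamma_{k+1} \qquad\text{on } S_k.
\end{equation}
For $1\le k\le r$ the function $\Gamma_k$ is continuous in $\C$ and harmonic off $S_k$. At infinity it is $m\log|z|+\mathrm{const}+o(1)$, with $m=m_k$ in (a) and $m=1$ in (b). In (a) we use here that $q_{j-1}=q_j$ when $S_j$ is unbounded. Thus $\Gamma_k(z)=\int\log|z-y|\,d\lambda_k(y)+\mathrm{const}$ for a signed measure $\lambda_k$ on $S_k$ of mass $m$. Since $\Gamma_{k-1}$ is harmonic and symmetric near the interior of $S_k$,
\begin{equation} \label{dens}
 \lambda_k'(x)=\frac1\pi\,\frac{\partial H_{k-1}}{\partial y}(x+i0).
\end{equation}
This density is analytic inside $S_k$ and has integrable Puiseux expansions at the endpoints, so $\lambda_k$ has finite energy. A signed measure of finite energy on $S_k$ is determined by its mass and by its potential on $S_k$ up to a constant. Hence \eqref{Gamma} is a balayage relation.

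In (a), $\Gamma_{r+1}$ is constant, and \eqref{Gamma} is the linear system in \eqref{equil}. By uniqueness $\lambda=\nu$, and then $V_k=\Gamma_{k-1}+\Gamma_{k+1}-2\Gamma_k=H_k-H_{k-1}$.

In (b), $\Gamma_{r+1}=\log|z-z_r|+\mathrm{const}$. If $\vec e_i$ denotes the $i$th unit vector, then \eqref{Gamma} reads
\[ \lambda=K^*\lambda+\tfrac12\bigl(\omega_{S_1}^\infty\vec e_1+\omega_r\vec e_r\bigr). \]
Put $\lambda^{(i)}=\sum_jK^{*j}(\omega_i\vec e_i)$. Harnack's inequality gives $\omega_{S_1}^\infty\asymp\omega_1$ and $\Bal_{S_k}\omega_{k\pm1}\ge c\,\omega_k$. Therefore $\lambda^{(i)}\ge c\lambda^{(i\pm1)}$, so $\lambda^{(i)}\asymp\lambda$ for all $i$, and $\lambda_k\ge c\,\omega_k$.

It remains to show that $\lambda_k'\asymp W_k$ near an endpoint $e$. Suppose $e$ is finite and let $\theta=\theta_k(e)$. Then $\psi_{k-1,+}(x)=b_0+b_1|x-e|^\theta+\cdots$, where $b_0\ne\psi_r(z_r)$ is real and $b_1\ne0$. Near $b_0$ the points lying over $\R$ form $2/\theta$ arcs which leave $b_0$ at equal angles, two of them along the real axis. Conjugation does not fix the points inside the cut, so our arc is one of the others, and $b_1\notin\R$. By \eqref{dens},
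\[ \pi\lambda_k'(x)=\Bigl|\frac{d}{dx}\arg\bigl(\psi_{k-1,+}(x)-\psi_r(z_r)\bigr)\Bigr|\asymp|x-e|^{\theta-1}. \]
For $e=\infty$ use the variable $1/x$.
\end{proof}

Let $d_k(z)$ be the chordal distance from $z$ to the endpoints of $S_k$, and put
\begin{equation} \label{bzeta}
 b_k=1+\log(1/d_k)+\log^+\sigma_k', \qquad \zeta_k=\tfrac12\log^+(1/\sigma_k') \qquad\text{on } S_k.
\end{equation}
Since $(1+|x|)^{-1}\in L^1(\sigma_k)$, H\"older's inequality shows that $b_kW_k$ is always integrable. Condition \eqref{Szego} says that every $\zeta_kW_k$ is integrable.

Assume \eqref{Szego} and put
\begin{equation} \label{f}
 f_k=-\tfrac12\log\bigl(2\pi|w_k/w_{k'}|\,\sigma_k'\bigr).
\end{equation}
By Lemma \ref{lem3}(b) the $k$th component of $\sum_jK^jf$ converges in $L^1(\omega_k)$. The \emph{Szeg\H{o} function} $F_k$ is the outer function in $\Omega_k$, positive on $\R\setminus S_k$, with
\begin{equation} \label{F}
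 \log|F_k|=\Bigl(\sum_{j\ge0}K^jf\Bigr)_k \qquad\text{on both sides of } S_k.
\end{equation}
It depends on the type through $k'$. With $F_0=F_{r+1}=1$ we have
\begin{equation} \label{bvp}
 2\pi\sigma_k'\,|w_k|\,|F_k|^2=|w_{k'}F_{k-1}F_{k+1}| \qquad\text{a.e. on } S_k.
\end{equation}

For touching intervals \eqref{bvp} does not determine the outer functions $F_k$. If $b_0$ is the image of a branch point with $\theta\le1/3$, then the sums $\Gamma_k$ formed from $H=\re(\psi-b_0)^{-1}+\mathrm{const}$ are $\O(|z-e|^{-\theta})$. They are therefore Poisson integrals, and by \eqref{Gamma} they can be added to $\log|F_k|$. We will have to show that the polynomials select the solution \eqref{F}.

\section{Orthogonal polynomials for singular varying weights} \label{sec5}

In this section $S=[-1,1]$, $J\supset S$ is a compact interval, and $\omega=\omega_S^\infty$. We write $d(\xi)$ and $\delta(\xi)$ for the chordal distances from $\xi$ to $\{-1,1\}$ and to $J$. Let $\nu$ be a probability measure on $S$ whose density is positive and analytic on $(-1,1)$ and has Puiseux expansions at $\pm1$. Then $|\nu''/\nu'|\le C/d$ and $\nu'\ge c\,d^{\,C}$. Put
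\[ g(\xi)=\exp\int\log(\xi-y)\,d\nu(y), \qquad \varphi(x)=\nu([x,1]). \]
The function $|g|$ is continuous and positive in $\C$, and $g_+=|g|e^{i\pi\varphi}$. The function $(\xi^2-1)/g^2$ is outer in $\overline\C\setminus S$ and its modulus is $\asymp d$.

We construct trial polynomials by discretizing $\nu$, a standard device in weighted approximation \cite{LubSaff,Totik}.

\begin{lemma} \label{lem4}
Let $T_N(\xi)=\prod_{j=1}^N(\xi-x_j)$, where $N\varphi(x_j)=j-\frac12$. As $N\to\infty$,
\[ \frac{T_N}{g^N}\to1 \quad\text{on } \overline\C\setminus S, \qquad
 \frac{T_N}{|g|^N}-2\cos(\pi N\varphi)\to0 \quad\text{on } (-1,1). \]
There is a $\kappa_0>0$ such that, uniformly in $N$, $|T_N/g^N|\le Cd^{-\kappa_0}$ on $\R$ and $|T_N/g^N|\ge c\,d^{1/2}$ on $\overline\R\setminus S$.
\end{lemma}

\begin{proof}
Let $s_N=\lfloor N\varphi+\frac12\rfloor-N\varphi$. Then $|s_N|\le\frac12$, $s_N(\pm1)=0$, and $s_N\to0$ weak$^*$ in $L^\infty(S)$. Integration by parts gives
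\[ \log\frac{T_N(\xi)}{g^N(\xi)}=\int_{-1}^1\frac{s_N(y)}{y-\xi}\,dy, \qquad \xi\notin S, \]
which proves the assertions off $S$.

For $-1<x<1$ write $\log|x-y|=\log|\varphi(x)-\varphi(y)|-l_x(y)$. The contribution of the first term is computed exactly with the reflection formula for the gamma function, and that of $l_x$ by parts. The result is
\[ \frac{T_N(x)}{|g(x)|^N}=2\cos(\pi N\varphi(x))\,\gamma(N\varphi(x))\,\gamma(N-N\varphi(x))\,
 \exp\Bigl(-\int_{-1}^1s_Nl_x'\,dy\Bigr), \]
where $\gamma(t)=\Gamma(t+\frac12)e^tt^{-t}/\sqrt{2\pi}$ is bounded for $t>0$ and tends to $1$ as $t\to\infty$. So it suffices to show that $\int|l_x'|\,dy\le C+C\log(1/d(x))$.

Let $\epsilon=(1-|x|)/2$. For $|y-x|\le\epsilon$ the formula $e^{l_x(y)}=\int_0^1\nu'(x+t(y-x))\,dt$ gives $|l_x'|\le C/\epsilon$. On each of the two remaining intervals $\log|x-y|$ and $\log|\varphi(x)-\varphi(y)|$ are monotone. Their variations are at most $C\log(1/\epsilon)$, because $|\varphi(x)-\varphi(x\pm\epsilon)|\ge c\,\epsilon^C$.
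\end{proof}

Let $\sigma$ be a finite positive measure on $J$ and $h_N\ge0$. Suppose that $d\mu_N=h_N|g|^{-2N}\,d\sigma$ is finite with infinite support, and let $p_N$ be its orthonormal polynomial of degree $N$, with positive leading coefficient. Part (c) of the next lemma is a version of Totik's theorem \cite[Thm.~14.4]{Totik} and of its extensions in \cite{ADY,DenYat}. Here $h_N$ may be unbounded at $\pm1$. The last step of its proof is the classical $L^2$ argument of Szeg\H{o} and Widom \cite{Widom}.

\begin{lemma} \label{lem5}
Suppose that $h_N\le Md^{-2\kappa}$ on $J$, where $\kappa>0$.

{\rm(a)} For large $N$ one has $|p_N/g^N|\ge cM^{-1/2}\delta^{\kappa+\kappa_0+3}$ on $\overline\R\setminus J$. Neither $c$ nor the threshold for $N$ depends on $M$ or $h_N$.

{\rm(b)} Suppose also that $M$ is fixed and $h_N\to0$ on $J\setminus S$, and let $h=\limsup h_N$. Then for $\xi\in\overline\R\setminus J$
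\[ \liminf_{N\to\infty}\Bigl|\frac{p_N}{g^N}(\xi)\Bigr|\ge\frac{\min_{x\in J}|\xi-x|}{\max_{x\in J}|\xi-x|}\,
 \exp\Bigl(-\frac12\int\log\frac{2h\sigma'}{\omega'}\,d\omega_S^\xi\Bigr), \]
where the right hand side may be infinite.

{\rm(c)} Suppose moreover that $h_N\to h$ on $(-1,1)$, and that $|\log\sigma'|$ and all the $|\log h_N|$ have a common majorant in $L^1(\omega)$. Let $D_N$ be the outer function with $|D_N|^2=2h_N\sigma'/\omega'$ and $D_N(\infty)>0$. Then $p_ND_N/g^N\to1$ locally uniformly in $\overline\C\setminus S$, $p_N^2\,d\mu_N\to d\omega$ weakly, and
\begin{equation} \label{L2}
 \int_S\bigl|p_N-2\re(g^N/D_N)_+\bigr|^2\mu_N'\,dx\to0.
\end{equation}
\end{lemma}

\begin{proof}
If $\deg R\le N$, then orthogonality gives
\[ p_N(\xi)\int\frac{Rp_N\,d\mu_N}{\xi-x}=R(\xi)\int\frac{p_N^2\,d\mu_N}{\xi-x}. \]
With the norm of $L^2(\mu_N)$ we thus have, for real $\xi\notin J$ and in the limit for $\xi=\infty$,
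\begin{equation} \label{extremal}
 \Bigl|\frac{p_N}{g^N}(\xi)\Bigr|\ge\frac{\min_J|\xi-x|}{\max_J|\xi-x|}\,\frac{|(R/g^N)(\xi)|}{\|R\|}.
\end{equation}
The first quotient on the right is $\asymp\delta(\xi)$. Put $j=\lceil\kappa+\kappa_0\rceil$.

(a) Take $R=(\xi^2-1)^jT_{N-2j}$. Lemma \ref{lem4} gives $\|R\|^2\le CM$, and $|R/g^N|\ge c\,d^{\,j+1/2}$ on $\overline\R\setminus S$. Now use \eqref{extremal}.

(b) For a real polynomial $U(t)=\sum_iu_it^i$ put
\[ R_N=(\xi^2-1)^j\sum_iu_iT_{N-2j-i}, \qquad \phi=\phi_0\,U(1/g), \qquad \phi_0=(\xi^2-1)^jg^{-2j}. \]
By Lemma \ref{lem4}, $R_N/g^N\to\phi$ off $S$, $R_N/|g|^N=2\re(\phi_+e^{i\pi N\varphi})+o(1)$ on $(-1,1)$, and $|R_N/g^N|\le Cd^{\,\kappa}$ on $J$. Dominated convergence and the Riemann-Lebesgue lemma give
\[ \limsup\|R_N\|^2\le\int_{(-1,1)}|U(1/g)|^2\,d\rho, \qquad d\rho=|\phi_0|^2h\,(2\sigma'\,dx+4\,d\sigma_{\rm sing}), \]
and $\rho$ is a finite measure.

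The argument of $1/g$ is strictly monotone along the two sides of $S$, so $1/g$ maps $\overline\C\setminus S$ conformally onto a Jordan domain. By Walsh's theorem the functions $U(1/g)$ are uniformly dense among the conjugate-symmetric analytic functions which are continuous up to each side of $S$. Szeg\H{o}'s theorem for arbitrary measures \cite[Chap.~IV, Thm.~3.1]{Garnett}, with $\xi$ mapped to the center of the disk, therefore says that
\[ \inf_{U(1/g(\xi))=1}\int|U(1/g)|^2\,d\rho=\exp\int\log\frac{\rho'}{(\omega_S^\xi)'}\,d\omega_S^\xi
 \le\exp\int\log\frac{\rho'}{\omega'}\,d\omega_S^\xi, \]
the last step by Jensen's inequality. Since $\phi_0$ is outer, \eqref{extremal} gives (b).

(c) We work in $L^2$ of the harmonic measure at $\infty$ on the two sides of $S$. The function $Y_N=p_ND_N/g^N$ belongs to the Hardy space $H^2$, and
\begin{equation} \label{H2}
 \|Y_N\|^2=2\int_Sp_N^2\mu_N'\,dx\le2.
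\end{equation}
By dominated convergence $\log|D_N|$ converges in $L^1$. So (b) at $\xi=\infty$ gives $\liminf Y_N(\infty)\ge1$, and $\arg D_N$ converges in measure by Kolmogorov's weak type inequality. Hence the unimodular functions $B_N=\overline{(g^N/D_N)}/(g^N/D_N)$ tend weakly to zero, again by the Riemann-Lebesgue lemma. As $p_N$ is real, $Y_N\overline{B_N}=\overline{Y_N}$, and
\[ 0\le\|Y_N-1-B_N\|^2=\|Y_N\|^2+2-4Y_N(\infty)+o(1)\le o(1). \]
This is \eqref{L2}. It follows that $Y_N\to1$ weakly in $H^2$, hence locally uniformly. It also follows that $\frac12|Y_N|^2\,d\omega\to d\omega$ weakly, which accounts for the whole mass of $p_N^2\,d\mu_N$.
\end{proof}

\section{Normalizing the polynomials} \label{sec6}

We return to Lemma \ref{lem1}. Let $v_k(x)=|w_k(z_k)|/|x-z_k|$, so that $d\omega_k=v_k\,dx/(\pi|w_k|)$. By the remark at the end of Section \ref{sec2} we can scale the $Q_k$ so that
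\begin{equation} \label{norm}
 \int v_k\,d|\tau_k|=1, \qquad 1\le k\le r.
\end{equation}
Let $\delta_k$ be the chordal distance to $\Delta_k$. For $y\in\Delta_k$ we have $|y-z_k|/|x-y|\asymp\chi(x,\infty)/\chi(x,y)$, and hence
\begin{equation} \label{tau}
 c\,\chi(x,\infty)\le|\widehat\tau_k(x)|\le C/\delta_k(x), \qquad x\in\R\setminus\Delta_k.
\end{equation}
By (H1) and Lemma \ref{lem2},
\begin{equation} \label{dist}
 \delta_{k\pm1},\ \chi(\cdot,\infty)\ge d_k \quad\text{on } S_k, \qquad
 \delta_{k\pm1}(x)\ge\frac{c}{1+|x|} \quad\text{on } \Delta_k\setminus S_k.
\end{equation}

The product $\Pi_0\cdots\Pi_r$ is rational without zeros or poles in $\C$, so it is constant. Choose $\gamma_{\n}>0$ such that the functions
\[ G_0=1, \qquad G_k=\gamma_{\n}^k\,\Pi_0\cdots\Pi_{k-1} \]
satisfy $|G_{r+1}|=1$. For $1\le k\le r$, $G_k$ is analytic and has no zeros in $\C\setminus S_k$, and it has a pole of order $\deg Q_k$ at infinity if $S_k$ is bounded. Thus $Q_k/G_k$ is analytic in $\Omega_k$. We fix the sign of $Q_k$ by making this quotient positive at $z_k$, and put
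\[ u_k=\log|Q_k/G_k|, \qquad u_0=u_{r+1}=0, \qquad y_k=\tfrac12(u_{k-1}+u_{k+1}). \]
The quotient $|G_k^2/(G_{k-1}G_{k+1})|=|\Pi_{k-1}/\Pi_k|$ equals $1$ on $S_k$. By (H2) and Lemma \ref{lem3}(a),
\begin{equation} \label{outside}
 |\Pi_{k-1}/\Pi_k|\le C(1+|x|)^Ce^{-|\n|V_k(x)} \qquad\text{on } \Delta_k\setminus S_k.
\end{equation}
If this set is unbounded, then $V_k(x)=(q_{k-1}-q_k)\log|x|+\O(1)$ at infinity with $q_{k-1}>q_k$. So for large $|\n|$ the bound \eqref{outside} absorbs any fixed power of $1+|x|$.

We now put level $k$ in the form of Section \ref{sec5}. Let $\xi$ be a real M\"obius map with pole $z_k$ which takes $S_k$ onto $[-1,1]$. It changes chordal distances by bounded factors. Let $J=\xi(\Delta_k)$ and $N=\deg Q_k$, and let $\nu$ and $\sigma$ be the images of $\nu_k/m_k$ and of $v_k\,d\sigma_k$. Define a real constant $C_{\n}$, a function $E_k$ with $E_k(z_k)=1$, and a polynomial $p_N$ by
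\[ G_k(z)=C_{\n}(z-z_k)^Ng^N(\xi(z))E_k(z), \qquad Q_k(z)=C_{\n}(z-z_k)^Np_N(\xi(z)). \]
The function $E_k$ is analytic without zeros in $\Omega_k$, and by Lemma \ref{lem3}(a)
\[ \log|E_k|=\sum_j\epsilon_{k,j}\bigl(\Lambda_{k,j}-\Lambda_{k,j}(z_k)\bigr), \]
with coefficients $\epsilon_{k,j}$ which are bounded by (H2). Hence
\begin{equation} \label{E}
 \bigl|\log|E_k|\bigr|\le C+C\log(1/d_k) \qquad\text{on } \overline\C,
\end{equation}
and in particular $E_k$ is outer.

If $\deg R<N$, then $(x-z_k)^{N-1}R(\xi(x))$ is a polynomial of degree less than $N$. So \eqref{chain} and \eqref{norm} say that $p_N$ is the orthonormal polynomial of Section \ref{sec5} for
\begin{equation} \label{h}
 h_N\circ\xi=|E_k|^{-2}\,|\Pi_{k-1}/\Pi_k|\,|\widehat\tau_{k'}|\,e^{-2y_k}.
\end{equation}
The measure $\mu_N$ is finite, being dominated by a multiple of $\sigma_k$ near the zeros of $Q_k$ and of $|\tau_k|$ elsewhere. Suppressing $\xi$, we have
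\begin{equation} \label{transfer}
 \frac{Q_k}{G_k}=\frac{p_N}{g^NE_k}, \qquad
 -\frac12\log\frac{2h_N\sigma'}{\omega'}=\log|E_k|+y_k+f_{\n,k} \quad\text{on } S_k,
\end{equation}
where, by \eqref{bzeta}, \eqref{tau} and \eqref{dist},
\begin{equation} \label{fn}
 f_{\n,k}=-\tfrac12\log\bigl(2\pi|w_k\widehat\tau_{k'}|\sigma_k'\bigr)=\zeta_k+\O(b_k)
\end{equation}
uniformly in $\n$.

\section{Estimates up to the endpoints} \label{sec7}

The first estimate does not use the Szeg\H{o} condition.

\begin{lemma} \label{lem6}
For large $|\n|$ one has $u_k\ge-C-C\log(1/\delta_k)$ on $\overline\R\setminus\Delta_k$.
\end{lemma}

\begin{proof}
Let $t_k=\kappa k(r+1-k)$, with $\kappa$ to be chosen, and
\[ M_k=\sup_{\overline\R\setminus\Delta_k}(t_k\log\delta_k-u_k), \qquad M_0=M_{r+1}=0. \]
The zeros of $p_N$ are in the interior of $J$. So $M_k$ is finite for each $\n$ once $\kappa$ exceeds the constant in \eqref{E}. Inserting \eqref{tau}--\eqref{E} in \eqref{h} gives, for large $|\n|$,
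\[ h_N\le Ce^{M_{k-1}+M_{k+1}}\,d^{-t_{k-1}-t_{k+1}-\kappa_1} \qquad\text{on } J. \]
Then Lemma \ref{lem5}(a) and \eqref{E} give
\[ u_k\ge\Bigl(\frac{t_{k-1}+t_{k+1}}2+\kappa_2\Bigr)\log\delta_k-\frac{M_{k-1}+M_{k+1}}2-C. \]
The exponents $\kappa_1$ and $\kappa_2$ do not depend on $\kappa$, so we may take $\kappa\ge\kappa_2$. Since $t_k=\frac12(t_{k-1}+t_{k+1})+\kappa$, we obtain
\[ M_k\le\tfrac12(M_{k-1}+M_{k+1})+C. \]
Thus $M_k-Ck(r+1-k)$ is convex in $k$ and vanishes at $k=0$ and $k=r+1$. It is therefore nonpositive.
\end{proof}

It follows that
\begin{equation} \label{ylow}
 y_k\ge-Cb_k \qquad\text{on } S_k,
\end{equation}
and, using \eqref{outside}, that the hypotheses of Lemma \ref{lem5}(b) hold at every level. We can now pass to the limit.

\begin{proposition} \label{prop}
Let $1\le k\le r$. If \eqref{Szego} holds, then $Q_k/G_k\to F_k$ locally uniformly in $\Omega_k$, $v_k\,d|\tau_k|\to d\omega_k$ weakly, and $w_k\widehat\tau_k=\pm1+o(1)$ locally uniformly in $\C\setminus\Delta_k$. On every compact interval $I$ in the interior of $S_k$,
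\begin{equation} \label{L2k}
 \int_I\bigl|Q_k-2\re(F_kG_k)_+\bigr|^2\,\frac{\sigma_k'\,dx}{|G_k|^2}\to0.
\end{equation}
If \eqref{Szego} fails for some index, then $|Q_k/G_k|\to\infty$ on $\overline\R\setminus\Delta_k$ for every $k$.
\end{proposition}

\begin{proof}
It is enough to find, in any sequence of multi-indices, a subsequence with these properties. So we may assume that the coefficients $\epsilon_{k,j}$ converge and that the probability measures $v_k\,d|\tau_k|$ converge weakly on $\overline\R$. We regard $y=(y_1,\ldots,y_r)$ as a vector of functions on the $S_k$.

\emph{The upper bound.} Assume \eqref{Szego} and put $B=\sum_{j\ge0}K^j(b+\zeta)$. By Lemma \ref{lem3}(b), $B_k\in L^1(\omega_k)$. Hence $K^jB\to0$ pointwise, as it is the tail of a convergent series. For each fixed $\n$, \eqref{dist}, \eqref{E} and \eqref{ylow} show that $|y|$ is bounded by some multiple of $b$. So there is an outer function $F_{\n,k}$, positive at $z_k$, with $\log|F_{\n,k}|=y_k+f_{\n,k}$ on $S_k$. By \eqref{transfer},
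\begin{equation} \label{factor}
 Q_k/G_k=Y_NF_{\n,k}, \qquad Y_N=p_ND_N/g^N.
\end{equation}
The bound \eqref{H2} uses only orthonormality. It shows that $Y_N$ is locally bounded in $\Omega_k$, and that $|Y_N|\le C/d_k$ on $\R\setminus S_k$. Since $d_k$ is comparable to the modulus of an outer function, $1+\log(1/d_k)\le C\PP_kb_k$. Together with \eqref{fn} this gives
\[ u_k\le\PP_k\bigl(y_k+C(b_k+\zeta_k)\bigr) \quad\text{on } \R\setminus S_k,
 \qquad\text{and so}\qquad y\le Ky+CK(b+\zeta). \]
Iterate the last inequality with $\n$ fixed. Since $K^jy\to0$, we find $y\le CB$. With \eqref{ylow},
\begin{equation} \label{major}
 |y|\le CB \qquad\text{uniformly in } \n.
\end{equation}

\emph{The limit.} By \eqref{factor} and \eqref{major} the functions $Q_k/G_k$ form a normal family in $\Omega_k$. Along a subsequence they all converge, and then $y$ converges pointwise to some $y^*$ with $|y^*|\le CB$. Now $h_N$ converges on $(-1,1)$, and $|\log h_N|\le CB_k$. Lemma \ref{lem5}(c) therefore applies at all levels at once. It gives $Y_N\to1$ and $v_k\,d|\tau_k|\to d\omega_k$, and then \eqref{harm} gives the assertion about $\widehat\tau_k$.

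It follows that $f_{\n,k}\to f_k$, with $f_k$ as in \eqref{f}. By dominated convergence $u_k\to\PP_k(y_k^*+f_k)$. Hence $y^*=K(y^*+f)$, and
\[ y^*+f=\sum_{j=0}^{i}K^jf+K^iy^* \qquad\text{for every } i. \]
The last term tends to zero because $|y^*|\le CB$. So $y^*+f$ is the series in \eqref{F}, and $Q_k/G_k\to F_k$.

On $I$ the functions $h_N$ and $|E_k|$ are $\asymp1$. Thus \eqref{L2} gives \eqref{L2k} with $F_{\n,k}$ in place of $F_k$. On $I$ the quotient $F_{\n,k}/F_k$ is uniformly bounded, it tends to $1$ in measure by Kolmogorov's inequality, and $|F_k|^2\sigma_k'$ is bounded by \eqref{bvp}. This proves \eqref{L2k}.

\emph{Necessity.} Assume that \eqref{Szego} fails and put $y^*=\liminf y\ge-Cb$. Lemma \ref{lem5}(b), \eqref{transfer} and \eqref{fn} give
\begin{equation} \label{liminf}
 \liminf u_k\ge\PP_k(y_k^*+\zeta_k-Cb_k)+\log\delta_k \qquad\text{on } \overline\R\setminus\Delta_k.
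\end{equation}
By \eqref{dist} this implies $y^*\ge K(y^*+\zeta)-C(b+Kb)$. Let $B'=\sum_{j\ge0}K^j(b+Kb)$, so that $B_k'\in L^1(\omega_k)$. For large $C$ the vector $Z=y^*+CB'$ is nonnegative and satisfies $Z\ge K(Z+\zeta)$. Iteration gives
\[ Z+\zeta\ge\sum_{j\ge0}K^j\zeta. \]
By Lemma \ref{lem3}(b), $\int(y_k^*+\zeta_k)\,d\omega_k=\infty$ for every $k$. So the right hand side of \eqref{liminf} is infinite.
\end{proof}

\section{Asymptotics of the type I polynomials} \label{sec8}

Let $L_{\n,k}$ be the forms \eqref{forms} built from the normalized polynomials in \eqref{typeI}. Then $A_{\n,r}=L_{\n,r}$, and the other $A_{\n,k}$ follow from the triangular system \eqref{forms}, whose coefficients do not depend on $\n$. For $r=2$ the two forms are the functions $A_{n,m}+wB_{n,m}$ and $B_{n,m}$ of \cite{LopVA}.

\begin{theorem} \label{thm1}
Assume {\rm(H1)--(H3)} and let $\Pi_k$ be given by \eqref{Pi} for type I.

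{\rm(i)} Suppose that \eqref{Szego} holds. Let $F_k$ be given by \eqref{f}--\eqref{F} with $k'=k+1$, and put
\[ \mathcal D_k=\frac{F_1(\infty)F_k}{w_{k+1}F_{k+1}}, \qquad 1\le k\le r. \]
Then, uniformly on compact subsets of $\C\setminus(S_k\cup\Delta_{k+1})$,
\[ L_{\n,k}(z)=\pm\bigl(1+o(1)\bigr)\frac{\mathcal D_k(z)}{\Pi_k(z)}, \]
with a sign depending only on $k$ and $\n$. With the same sign, on every compact interval $I$ in the interior of $S_k$,
\[ \int_I\bigl|L_{\n,k}\mp2\re(\mathcal D_k/\Pi_k)_+\bigr|^2\,|\Pi_k|^2\,\sigma_k'\,dx\to0. \]

{\rm(ii)} If \eqref{Szego} fails, then $|A_{\n,r}(x)\Pi_r(x)|\to\infty$ for every $x\in\R\setminus\Delta_r$.
\end{theorem}

\begin{proof}
Let $L_k$ be the forms normalized by \eqref{norm}. The leading coefficient of $Q_1$ is $\gamma_{\n}e^{u_1(\infty)}$, and $\int Q_1L_1\,d\sigma_1=\tau_1(\Delta_1)$. So \eqref{typeI} and \eqref{LPsi} give the identity
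\[ L_{\n,k}=\frac{\gamma_{\n}e^{u_1(\infty)}}{\tau_1(\Delta_1)}\,L_k
 =\frac{e^{u_1(\infty)}}{\tau_1(\Delta_1)}\,\frac{\widehat\tau_{k+1}}{\Pi_k}\,\frac{Q_k/G_k}{Q_{k+1}/G_{k+1}}. \]
Under \eqref{Szego} we have $|\tau_1|(\Delta_1)\to\int d\omega_1/v_1=1$, and Proposition \ref{prop} gives the first formula. On $I$ the functions $\widehat\tau_{k+1}$, $G_{k+1}$ and $F_{k+1}$ are real, and $|\widehat\tau_{k+1}|$ and $|Q_{k+1}/G_{k+1}|$ converge uniformly. The second formula therefore follows from \eqref{L2k}.

For (ii), note that $|\tau_1|(\Delta_1)\asymp1$ by \eqref{norm}. The identity with $k=r$ gives $|A_{\n,r}\Pi_r|\asymp e^{u_1(\infty)+u_r}$, which tends to infinity by Proposition \ref{prop}.
\end{proof}

\section{Asymptotics of the type II polynomial} \label{sec9}

Let $\Psi_{\n,k}$ be the functions in \eqref{forms} built from the monic polynomial $\Psi_{\n,0}=P_{\n}$.

\begin{theorem} \label{thm2}
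Assume {\rm(H1)--(H3)} and let $\Pi_k$ be given by \eqref{Pi} for type II.

{\rm(i)} Suppose that \eqref{Szego} holds, and let $F_k$ be given by \eqref{f}--\eqref{F} with $k'=k-1$. Then, uniformly on compact subsets of $\overline\C\setminus\Delta_1$,
\begin{equation} \label{Pasym}
 P_{\n}(z)=\bigl(1+o(1)\bigr)\frac{F_1(z)}{F_1(\infty)}\prod_{j=1}^r\bigl(\psi_0(z)-a_j\bigr)^{n_j}.
\end{equation}
More generally, put $\mathcal D_k=F_{k+1}/(F_1(\infty)w_kF_k)$ for $0\le k\le r$. Then
\[ \Psi_{\n,k}(z)=\pm\bigl(1+o(1)\bigr)\mathcal D_k(z)\Pi_k(z) \]
uniformly on compact subsets of $\C\setminus(\Delta_k\cup S_{k+1})$. With the same sign, for $k<r$ and every compact interval $I$ in the interior of $S_{k+1}$,
\[ \int_I\bigl|\Psi_{\n,k}\mp2\re(\mathcal D_k\Pi_k)_+\bigr|^2\,\frac{\sigma_{k+1}'\,dx}{|\Pi_k|^2}\to0. \]

{\rm(ii)} If \eqref{Szego} fails, then $\Psi_{\n,r}(x)/\Pi_r(x)\to0$ for every $x\in\R\setminus\Delta_r$.
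\end{theorem}

\begin{proof}
Divide \eqref{LPsi} by the leading coefficient $\gamma_{\n}e^{u_1(\infty)}$ of $Q_1$:
\[ \Psi_{\n,k}=e^{-u_1(\infty)}\,\widehat\tau_k\,\Pi_k\,\frac{Q_{k+1}/G_{k+1}}{Q_k/G_k}. \]
Part (i) follows from Proposition \ref{prop} as in the previous proof. For $k=r$ we have $|\Psi_{\n,r}/\Pi_r|=|\widehat\tau_r|e^{-u_1(\infty)-u_r}$, so (ii) follows from \eqref{tau} and Proposition \ref{prop}.
\end{proof}

As an application with unbounded intervals, we replace the Jacobi weight in the Jacobi-Pi\~neiro system by a general measure.

\begin{corollary}
Let $\alpha_1>\cdots>\alpha_r>\alpha_1-1$, and let $\sigma$ be a positive measure on $(0,1]$ with $\int x^{\alpha_r}\,d\sigma<\infty$ and
\[ \int_0^1\frac{\log\sigma'(x)}{x^{r/(r+1)}\sqrt{1-x}}\,dx>-\infty. \]
Then the type II polynomials for the measures $x^{\alpha_j}\,d\sigma$, $1\le j\le r$, satisfy \eqref{Pasym} for all multi-indices as in {\rm(H2)}. The generating measures are $d\sigma_1=x^{\alpha_1}\,d\sigma$ on $[0,1]$ and $d\sigma_k=|x|^{\alpha_k-\alpha_{k-1}}\,dx$ on $(-1)^{k-1}[0,\infty)$ for $k\ge2$.
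\end{corollary}

\begin{proof}
For $-1<s<0$ the integral $\int_0^\infty y^s\,dy/(x+y)$ is a constant times $x^s$. Hence \eqref{finite} holds and $\mu_j$ is a nonzero multiple of $x^{\alpha_j}\,d\sigma$. All the intervals have the endpoint $0$, so (H3) holds, $\theta_1(0)=1/(r+1)$ and $\theta_1(1)=1/2$. For $k\ge2$ condition \eqref{Szego} is automatic.
\end{proof}

\section{Concluding remarks}

Under (H1)--(H3), condition \eqref{Szego} is necessary and sufficient for the strong asymptotics of $A_{\n,r}$ and of $\Psi_{\n,r}$. For the monic polynomial $P_{\n}$ alone we have proved only that it is sufficient. Since no local parametrix is needed, hard edges, soft edges, critical edges and common endpoints are all handled by the same argument.

The method gives no rate of convergence, and it does not describe the polynomials in shrinking neighborhoods of the endpoints. For analytic weights one expects the Meijer $G$ parametrix of \cite{BerBot} to do this at a common endpoint.

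Assumption (H3) was used only through Lemma \ref{lem2}. Without it the support of $\nu_k$ can be attracted to both ends of $\Delta_k$ and split, so that $\mathfrak R$ has positive genus. We have not treated that case, nor multi-indices which are not decreasing, nor those which drift arbitrarily far from the ray. In the last case the soft edges move, and one should expect to need a uniform Szeg\H{o} condition near them, as in \cite{ADY}.

\end{document}
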